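\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{A Sharp Threshold for the Planar Min-Max Game Via Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players take turns moving a token on $\Z^2$, one vertically and the other horizontally, and after $n$ rounds the winner is read off an i.i.d.\ Bernoulli-$p$ field. Cardona-Tob\'on, Sturm and Swart studied this game as a lattice version of Pearl's game on a tree, and left its behavior for intermediate $p$ open. We show that it has a sharp threshold. There is a single $p_c\in(0,1)$ such that the first player's winning probability tends exponentially fast to $1$ if $p>p_c$ and to $0$ if $p<p_c$. It follows that the minimax value for i.i.d.\ uniform payoffs converges almost surely to a constant. It also follows that the north-south maximum of minima automaton, started from a product measure, fixates at all ones above $p_c$ and at all zeros below it.
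\end{abstract}

\section{Introduction}

The subject of this paper is the following game between two players, Alice and Bob. Every site of $\Z^2$ is given the color $1$ with probability $p$ and the color $0$ otherwise, independently, and both players see all the colors. A token is placed at the origin. In each round Alice adds $0$ or $1$ to its second coordinate, after which Bob adds $0$ or $1$ to its first coordinate. Alice wins if after $n$ rounds the token stands on a $1$, and Bob wins if it stands on a $0$. Exactly one of them has a winning strategy, and we write
\[
P_n(p)=\Pr_p(\text{Alice has a winning strategy in the game of $n$ rounds}).
\]

Suppose for a moment that every \emph{sequence} of moves had its own independent color. The positions would then form a tree, and the winning probability would be found by iterating $p\mapsto 1-(1-p^2)^2$. This is Pearl's model of a game tree \cite{Pearl}, and it has a sharp threshold at $(\sqrt5-1)/2$. In actual games, however, different sequences of moves often lead to the same position. This destroys the independence on which the recursion rests.

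Cardona-Tob\'on, Sturm and Swart \cite{CSS} took up this difficulty. They proved a sharp threshold for the two games in which the order of the moves is forgotten for one player and remembered for the other. When the order is forgotten for both players one gets the game above, which they call $\mathrm{ab}_n$ (their $p$ is our $1-p$). For this game a Peierls argument decides the winner when $p$ is close to $0$ or to $1$. The intermediate range was left open, and as far as we know it has remained so. Is there one critical point, or is there an interval of $p$ in which both players keep a chance of winning? Other random games on lattices are studied in \cite{GZ,HMM,SZ}, but there the randomness is met along the way and not only at the end.

The question has a second reading. Let $\si_n(x,y)$ be $1$ if Alice wins the game of $n$ rounds started at $(x,y)$, and $0$ otherwise. Then
\begin{equation}\label{eq:NSMM}
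\si_{n+1}(x,y)=\max\Big\{\min\{\si_n(x,y),\si_n(x+1,y)\},\ \min\{\si_n(x,y+1),\si_n(x+1,y+1)\}\Big\}.
\end{equation}
This is the \emph{north-south maximum of minima} automaton, one of the standard examples of an eroder in the sense of Toom \cite{Toom,FT}. It erases finite islands of either color, and we are asking which color prevails from a random start. For the best known eroder, the north-east-center majority rule, the answer was found in \cite{BFMM}. That rule neither joins nor splits clusters, so the problem reduces to percolation. The rule \eqref{eq:NSMM} does both.

Here is our main result.

\begin{theorem}\label{T:main}
There is a $p_c\in(0,1)$ with the following property. For every $p\ne p_c$ there are $c,C>0$ such that for all $n$
\[
P_n(p)\le Ce^{-cn}\quad\text{if }p<p_c,\qquad\qquad P_n(p)\ge 1-Ce^{-cn}\quad\text{if }p>p_c.
\]
Further, there is a $c>0$ such that $P_n(p_c)$ and $1-P_n(p_c)$ are at least $cn^{-2}$ for all $n\ge1$.
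\end{theorem}

The convergence cannot be faster than exponential. Among the $(n+1)^2$ final positions, one row of ones wins the game for Alice and one column of zeros wins it for Bob. We do not identify $p_c$, and we do not know whether $P_n(p_c)$ converges.

\begin{corollary}
Start \eqref{eq:NSMM} from the Bernoulli-$p$ measure. Almost surely, every site is eventually $1$ if $p>p_c$, and every site is eventually $0$ if $p<p_c$.
\end{corollary}

\begin{corollary}
Replace the colors by i.i.d.\ uniform payoffs in $[0,1]$, which Alice maximizes and Bob minimizes. Then the value $V_n$ of the game of $n$ rounds converges almost surely to $1-p_c$.
\end{corollary}

Both follow from Theorem \ref{T:main} by the Borel--Cantelli lemma, the second because $\Pr(V_n>s)=P_n(1-s)$.

\subsection{Proof ideas}

There are two obstacles. The first is that the winning event has no transitive symmetry, so general results such as \cite{FK} do not show that $P_n$ rises steeply. The second is more serious. Even if $P_n$ rises steeply, the place where it does so might oscillate with $n$. To exclude this one would like to say that a color which has become rare must die out. But a diagonal line of zeros, of density zero, lives forever under \eqref{eq:NSMM}, and two such lines which cross give birth to a growing region of zeros.

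We turn this last phenomenon to our advantage, by means of a coupling of plays. Put several tokens in one row and let them all undergo the same moves of Alice. Bob moves each token but one according to a winning strategy, and moves the remaining token to the right in every round. Its distance to the tokens ahead of it never increases. If it catches up with one of them, the two can stay together and Bob wins with both.

Call a zero \emph{slow} if Bob can win from it without running fast in some horizontal direction, provided that Alice heads, say, upwards. Reflection and Harris' inequality put next to it a second zero, for which the same holds when Alice heads downwards. Whatever Alice does, one of the two is caught. So if slow zeros are likely to occur \emph{somewhere} in a box, then a \emph{whole box} of zeros is likely. The same is true of ones. This is used in the two arguments below.

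\begin{proof}[Sketch of a proof that $P_n$ rises steeply]
Under \eqref{eq:NSMM} the two walls around an isolated $1$, in a horizontal pattern $010$, annihilate. We show that the total density of walls, measured in the middle of a round, never increases and pays for every annihilation. Hence annihilations are summable in time. A zero with no annihilation in its recent past is slow, so if zeros are likely at all then large boxes of zeros are likely. A monochromatic box is almost invariant under small translations, and this is enough symmetry for a sharp threshold.
\end{proof}

\begin{proof}[Sketch of a proof that the threshold converges]
Say that $p$ is balanced during a period of time if neither color is rare. By the above, two values of $p$ cannot be balanced during the same long period. Now watch a disc filled with the majority color. If the disc fails to grow then the site which blocks it is slow, so the minority color is not rare after all. Thus discs grow linearly until $p$ becomes balanced, and $p$ then stays balanced for a time comparable to the radius reached.

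Suppose that a whole interval of $p$ is undecided, and pick many points in it. While one of them is balanced, discs grow for the others. Each of these must be stopped, and no two can be stopped at the same scale, so one of them is later balanced for twice as long. Repeating this gives discs whose radius is comparable to the total time elapsed. At that scale a Peierls argument decides the game, which is a contradiction.
\end{proof}

The coupling is set up in \S\ref{S:coupling}. The first sketch is carried out in \S\ref{S:ann} and the second in \S\ref{S:main}. Two lemmas of a more standard kind, the sharp threshold for boxes and the Peierls argument, are proved in \S\ref{S:aux}. The only outside results we need are the inequalities of Harris and Talagrand.

\section{The Pursuit Coupling}\label{S:coupling}

It is convenient to center the moves. From now on each player adds $\pm\frac12$ to his or her coordinate. Thus $\si_n$ is a function on $\Lambda_n=\Z^2+(\frac n2,\frac n2)$, the field $\si_0$ is i.i.d.\ Bernoulli-$p$, and
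\begin{equation}\label{eq:rule}
\si_{n+1}(x,y)=\max_{b=\pm1/2}\ \min_{a=\pm1/2}\ \si_n(x+a,y+b).
\end{equation}
We call $\si_n(z)$ the color of $z$ at time $n$. Time is the number of rounds still to be played, so it \emph{decreases} along a play. The densities of the two colors are
\[
\rho^1_n(p)=P_n(p),\qquad \rho^0_n(p)=1-P_n(p).
\]
Let $B(r)=[-r,r]^2$. By ``$\si_n\equiv i$ on $B(r)$'' we mean that all sites of $B(r)\cap\Lambda_n$ have color $i$ at time $n$. An interval of time is a finite set $I$ of consecutive nonnegative integers, and its length $|I|$ is its cardinality.

The law of $(\si_n)_{n\ge0}$ is invariant under translations by $\Z^2$ and under the reflections in the two axes. Each $\si_n(z)$ is an increasing function of $\si_0$. We will use Harris' inequality \cite{Harris}: if $A$ and $A'$ are both increasing in $\si_0$, or both decreasing, then $\Pr_p(A\cap A')\ge\Pr_p(A)\Pr_p(A')$.

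To treat both colors at once we call Bob player $0$ and Alice player $1$. Iterating \eqref{eq:rule} shows, for any $k\le n$, that
\begin{equation}\label{eq:force}
\begin{gathered}
\si_n(z)=i\text{ if and only if player $i$, starting from $z$ at time $n$,}\\
\text{can force the token onto a site of color $i$ at time $n-k$.}
\end{gathered}
\end{equation}
When a color $i$ is under discussion we write points and displacements as $(\xi,\zeta)$, where $\xi$ is the coordinate controlled by player $i$ and $\zeta$ is the one controlled by the opponent. The two players differ only in who moves first within a round, and none of the arguments given for a general $i$ depends on this.

\begin{definition}
Let $m\ge1$ and $n\ge 60m$ be integers. A site $z$ of color $i$ at time $n$ is \emph{$m$-slow} if there are signs $s,s'$ and a strategy of player $i$ for the next $60m$ rounds with the following property. However the opponent plays, the token ends on a site of color $i$, and its total displacement $(\xi,\zeta)$ satisfies
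\[
s'\zeta\ge0\quad\Longrightarrow\quad s\xi\le 15m .
\]
We then say that $z$ has \emph{type} $(s,s')$. Let $S^i(n,m)$ be the event that at time $n$ the box $B(m)$ contains an $m$-slow site of color $i$.
\end{definition}

A token moving at full speed would cover a distance of $30m$, so slowness leaves a pursuer plenty of room.

\begin{lemma}\label{L:pursuit}
For every integer $t\in[n-8m,n-6m]$,
\[
\Pr_p\big(\si_t\equiv i\text{ on }B(m)\big)\ge\frac1{16}\,\Pr_p\big(S^i(n,m)\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the event that at time $n$ there is an $m$-slow site of color $i$ and type $(+,+)$ in $[-m,m]\times[-2m,0]$. Let $A'$ be its mirror image, the event that there is one of type $(+,-)$ in $[-m,m]\times[0,2m]$. Reflections permute the four types, so
\[
\Pr_p(A)=\Pr_p(A')\ge\tfrac14\Pr_p(S^i(n,m)).
\]
Both events are preserved when sites of $\si_0$ are switched to color $i$. By Harris' inequality and translation invariance it is therefore enough to show that
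\[
\si_t\equiv i\text{ on }[-8m,-6m]\times[-m,m]\qquad\text{on the event }A\cap A'.
\]

Let $z$ and $z'$ be the slow sites given by $A$ and $A'$, and let $w\in\Lambda_t$ be in this last box. Start two ``ghost'' tokens from $z$ and $z'$ at time $n$. Player $i$ always moves the ghosts by the strategies which make these sites slow.

During the first $n-t$ rounds we choose the opponent's moves ourselves, separately for each ghost, so that at time $t$ both ghosts have the same $\zeta$-coordinate as $w$. This is possible because the required displacements lie in $\frac{n-t}2+\Z$ and have absolute value at most $3m\le\frac{n-t}2$. At time $t$ the ghosts have $\xi\ge-m-4m$, so both are strictly ahead of $w$.

Now start the real token from $w$, and apply each move of its opponent to all three tokens. Player $i$ increases the $\xi$-coordinate of the real token in every round, until at the end of some round it coincides with a ghost. From then on the real token copies that ghost, and so it is on color $i$ at time $n-60m$. By \eqref{eq:force}, it remains to see that a ghost is always caught.

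Suppose not. The lead of each ghost starts as a positive integer and drops by $0$ or $1$ in each round, so both ghosts are still ahead at time $n-60m$. By then the real token has
\[
\xi\ge-8m+\tfrac12(60m-8m)=18m .
\]
If the common final value of $\zeta$ is nonnegative, then the ghost from $z$ has nonnegative $\zeta$-displacement and hence has $\xi\le m+15m$. If it is negative, the same bound holds for the ghost from $z'$. Either way this is a contradiction.
\end{proof}

\section{Annihilations}\label{S:ann}

The goal of this section is to show that two different values of $p$ cannot both keep both colors common throughout a long interval of time.

\begin{proposition}\label{P:two}
Let $0<p<p'<1$. There are $\alpha>0$ and $T_0$ such that every interval of time of length $T\ge T_0$ contains a $t$ for which
\[
\rho^1_t(p)\le T^{-\alpha}\qquad\text{or}\qquad\rho^0_t(p')\le T^{-\alpha}.
\]
\end{proposition}

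Say that there is an \emph{annihilation} at $(x,y)$ at time $n$ if
\[
\si_n(x-1,y)=0,\qquad \si_n(x,y)=1,\qquad \si_n(x+1,y)=0,
\]
and let $a_n=a_n(p)$ be the probability of this event. We bound the sum of the $a_n$ by writing them as losses of a decreasing quantity. This is a familiar way to count annihilations of discrepancies in coupled particle systems, see \cite{Liggett,CDK}. The point here is that such a quantity exists.

\begin{lemma}\label{L:summable}
For every $p$ we have $\sum_{n\ge1}a_n\le1$.
\end{lemma}

\begin{proof}
Split \eqref{eq:rule} into two halves,
\[
\tau_n(x,y)=\min_{a=\pm1/2}\si_n(x+a,y),\qquad \si_{n+1}(x,y)=\max_{b=\pm1/2}\tau_n(x,y+b).
\]
For a translation invariant $\{0,1\}$-valued field $f$, let $\E f$ be its density. Let $X(f)$ be the probability that $f$ differs at two given horizontally adjacent sites, and define $Y(f)$ in the same way for vertically adjacent sites.

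Fix $n\ge1$. Let $h$ be the probability that $\tau_{n-1}=1$ at two given horizontally adjacent sites, and $v$ the probability that $\tau_n=1$ at two given vertically adjacent sites. If $\tau_{n-1}=1$ at both points $(x\pm\frac12,y)$, then $\si_n=1$ at the four points $(x\pm\frac12,y\pm\frac12)$, and so $\tau_n=1$ at both points $(x,y\pm\frac12)$. Hence $h\le v$.

The identities $|a-b|=a+b-2\min\{a,b\}=2\max\{a,b\}-a-b$ give
\begin{align*}
X(\tau_{n-1})&=2\E\tau_{n-1}-2h, & Y(\tau_{n-1})&=2\E\si_n-2\E\tau_{n-1},\\
X(\si_n)&=2\E\si_n-2\E\tau_n, & Y(\tau_n)&=2\E\tau_n-2v .
\end{align*}
Therefore
\[
X(\si_n)+Y(\tau_n)=2\E\si_n-2v\le2\E\si_n-2h=X(\tau_{n-1})+Y(\tau_{n-1}).
\]
Next, $X(f)$ is twice the probability of the horizontal pattern $01$, and $\tau_n$ shows $01$ exactly where $\si_n$ shows $011$. So $X(\tau_n)=X(\si_n)-2a_n$. Altogether,
\[
X(\tau_n)+Y(\tau_n)\le X(\tau_{n-1})+Y(\tau_{n-1})-2a_n .
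\]
Since $0\le X+Y\le2$, summing over $n$ proves the lemma.
\end{proof}

Where there are no annihilations, Bob can win in a particularly simple way.

\begin{lemma}\label{L:quiet}
Let $k=60m\le n$ and $\si_n(z)=0$. If there is no annihilation in $z+B(k/2)$ at any of the times $n-k,\dots,n-1$, then $z$ is $m$-slow.
\end{lemma}

\begin{proof}
Measure positions relative to $z$. For $j=0,\dots,k$ we construct a function $g_j$ on the rows $\{-\frac j2,-\frac j2+1,\dots,\frac j2\}$, starting from $g_0(0)=0$, such that $(g_j(y),y)$ has color $0$ at time $n-j$ and, for $j<k$,
\begin{equation}\label{eq:graph}
\big|g_{j+1}(y\pm\tfrac12)-g_j(y)\big|=\tfrac12 .
\end{equation}
Note that \eqref{eq:graph} forces $|g_j|\le j/2$ and $|g_j(y+1)-g_j(y)|\in\{0,1\}$.

Suppose $g_j$ is given and let $y'$ be a row in the domain of $g_{j+1}$. By \eqref{eq:rule}, if $y=y'\pm\frac12$ is in the domain of $g_j$ then
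\begin{equation}\label{eq:child}
\text{one of the two sites $(g_j(y)\pm\tfrac12,y')$ has color $0$ at time $n-j-1$.}
\end{equation}
If there is only one such $y$, or if $g_j(y'-\frac12)=g_j(y'+\frac12)$, then \eqref{eq:child} provides a choice of $g_{j+1}(y')$. Otherwise the two values of $g_j$ are $x-\frac12$ and $x+\frac12$ for some $x$, and we set $g_{j+1}(y')=x$. Were $(x,y')$ of color $1$, then by \eqref{eq:child} both $(x-1,y')$ and $(x+1,y')$ would be of color $0$, and this would be an annihilation. The construction is complete.

By \eqref{eq:graph} Bob can keep the token on the graphs of the $g_j$. On the rows $0\le y\le 30m$ the values of $g_k$ differ by at most $30m$. So they are either all at most $15m$ or all at least $-15m$, and $z$ is slow of type $(+,+)$ or $(-,+)$.
\end{proof}

The last ingredient is a sharp threshold for monochromatic boxes, uniform in time. It is proved in \S\ref{S:sharp}.

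\begin{lemma}\label{L:sharp}
Let $0<p<p'<1$. There is a $\gamma>0$ such that for all sufficiently large integers $r$ and all $n\ge0$,
\begin{align*}
\Pr_p\big(\si_n\equiv1\text{ on }B(2r)\big)\ge r^{-\gamma}\quad&\Longrightarrow\quad\Pr_{p'}\big(\si_n\equiv1\text{ on }B(r)\big)\ge1-r^{-\gamma},\\
\Pr_{p'}\big(\si_n\equiv0\text{ on }B(2r)\big)\ge r^{-\gamma}\quad&\Longrightarrow\quad\Pr_{p}\big(\si_n\equiv0\text{ on }B(r)\big)\ge1-r^{-\gamma}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:two}]
Take $\gamma$ from Lemma \ref{L:sharp} and put $\alpha=\min\{\gamma,1\}/11$. Let $T$ be large and set $r=\lfloor T^{1/5}\rfloor$, $m=2r$ and $k=60m$. The given interval contains at least $T/(2k)$ disjoint intervals $[n-k,n]$ with $n-k\ge1$. By Lemma \ref{L:summable}, one of them satisfies $\sum_{t=n-k}^{n}a_t(p')\le2k/T$. Fix this $n$.

If $\rho^0_n(p')\le T^{-\alpha}$ we are done, so assume the opposite. Apply Lemma \ref{L:quiet} to a fixed site of $B(m)\cap\Lambda_n$. Since $k^3/T=O(T^{-2/5})$, a union bound gives
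\[
\Pr_{p'}\big(S^0(n,m)\big)\ge T^{-\alpha}-(k+1)^2\,\frac{2k}T\ge\tfrac12T^{-\alpha}.
\]
Let $t=n-6m$. By Lemma \ref{L:pursuit}, and because $2\alpha<\gamma/5$,
\[
\Pr_{p'}\big(\si_t\equiv0\text{ on }B(2r)\big)\ge\tfrac1{64}T^{-2\alpha}\ge r^{-\gamma}.
\]
Lemma \ref{L:sharp} now yields $\rho^1_t(p)\le r^{-\gamma}\le T^{-\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We need two more lemmas. The first is a finite-size criterion for the extinction of a color, and is proved in \S\ref{S:peierls}.

\begin{lemma}\label{L:peierls}
Let $\eps_0=40^{-4}$. Suppose that for some integers $M\ge1$ and $0\le n\le 2M$,
\[
\Pr_p\big(\si_n\text{ takes the value $i$ somewhere in }B(M)\big)\le\eps_0 .
\]
Then $\rho^i_t(p)$ decays exponentially as $t\to\infty$.
\end{lemma}

The second says that a monochromatic disc keeps growing as long as one of the colors is rare. It is proved in \S\ref{S:growth}. Let $D^i_n$ be the Euclidean distance from the origin to the set of sites of color $i$ at time $n$, and let
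\[
b_n(p)=\min\{\rho^0_n(p),\rho^1_n(p)\}.
\]

\begin{lemma}\label{L:growth}
There is an absolute constant $C_0$ such that for both colors $i$, all integers $n\ge0$, $m\ge1$ and all integers $t\in[n+52m,n+54m]$,
\[
\Pr_p\big(D^i_n\ge1000m,\ D^i_{n+60m}<1001m\big)\le C_0\sqrt{b_t(p)} .
\]
\end{lemma}

Let us see how the theorem follows. Define
\[
p_-=\sup\{p:\rho^1_n(p)\text{ decays exponentially}\},\qquad
p_+=\inf\{p:\rho^0_n(p)\text{ decays exponentially}\}.
\]
By monotonicity, $\rho^1_n(p)$ decays exponentially for all $p<p_-$ and $\rho^0_n(p)$ does so for all $p>p_+$. In particular $p_-\le p_+$. Lemma \ref{L:peierls} with $n=0$ and $M=1$ shows that $p_->0$ and $p_+<1$. Our task is to prove $p_-=p_+$. We first note that strictly between these two values there are no monochromatic boxes of size comparable to the time.

\begin{lemma}\label{L:nobox}
Let $p\in(p_-,p_+)$ and let $L\ge1$ be an integer. Then, along the integers,
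\[
\lim_{r\to\infty}\ \max_{n\le Lr}\ \Pr_p\big(\si_n\text{ is constant on }B(r)\big)=0 .
\]
\end{lemma}

\begin{proof}
Suppose that for some $\delta>0$ there are arbitrarily large $r$, and $n\le Lr$, such that $\Pr_p(\si_n\equiv1\text{ on }B(r))\ge\delta$. The box $B(2Lr)$ is covered by $4L^2$ integer translates of $B(r)$, so by Harris' inequality $\Pr_p(\si_n\equiv1\text{ on }B(2Lr))\ge\delta^{4L^2}$. Fix $p'\in(p,p_+)$. For large $r$, Lemma \ref{L:sharp} gives $\Pr_{p'}(\si_n\equiv1\text{ on }B(Lr))\ge1-\eps_0$. By Lemma \ref{L:peierls}, $\rho^0_t(p')$ decays exponentially, which contradicts $p'<p_+$. For the color $0$ argue in the same way with $p'\in(p_-,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume that $p_-<p_+$. Fix an integer $K$ with
\begin{equation}\label{eq:K}
\big(1+\tfrac1{2000}\big)^{K-1}\ge4\cdot10^5,
\end{equation}
and a set $\mathcal P\subset(p_-,p_+)$ of $2K$ points. Choose $\alpha\in(0,1)$ and $T_0$ so that Proposition \ref{P:two} holds for every pair from $\mathcal P$, and put $\beta=\alpha^2/4$. Say that $p$ is \emph{balanced} on an interval of time $I$ if
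\[
b_t(p)>|I|^{-\beta}\qquad\text{for all }t\in I .
\]
Since $\beta<\alpha$, Proposition \ref{P:two} implies that
\begin{equation}\label{eq:exclusive}
\text{at most one $p\in\mathcal P$ is balanced on any given interval of length at least $T_0$.}
\end{equation}
Below, ``$T$ large'' means larger than a constant which depends only on $\alpha$ and $T_0$.

\paragraph*{Step 1: growing a disc.}
Let $T$ be large and let $n_0\ge0$. Define
\[
m_0=\lceil T^{\alpha/4}\rceil,\qquad m_{j+1}=m_j+\Big\lfloor\frac{m_j}{1000}\Big\rfloor,\qquad n_{j+1}=n_j+60m_j,
\]
and let $I_j$ be the interval of time $[n_j+52m_j,n_j+54m_j]$, whose length is $2m_j+1$. These sequences do not depend on $p$. As $m_0\ge1000$, we have
\begin{equation}\label{eq:schedule}
m_{j+1}\ge\big(1+\tfrac1{2000}\big)m_j\qquad\text{and hence}\qquad n_{j+1}-n_0\le2\cdot10^5\,m_j .
\end{equation}
Let $J(p)$ be the first $j$ such that $p$ is balanced on $I_j$, with $J(p)=\infty$ if there is none. Suppose that $p\in\mathcal P$ satisfies
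\begin{equation}\label{eq:start}
\rho^i_{n_0}(p)\le2T^{-\alpha}\qquad\text{for some color }i.
\end{equation}
We claim that then $J=J(p)$ is finite, and
\begin{equation}\label{eq:disc}
\Pr_p\big(\si_{n_J}\text{ is constant on }B(m_J)\big)\ge\tfrac12 .
\end{equation}

To see this let $H_j=\{D^i_{n_j}\ge1000m_j\}$. By a union bound, $H_0$ fails with probability at most $2T^{-\alpha}(2000m_0+1)^2$, which is less than $\frac14$ for $T$ large. If $j<J$ then some $t\in I_j$ has $b_t(p)\le m_j^{-\beta}$. Since $1000m_{j+1}\le1001m_j$, Lemma \ref{L:growth} gives
\[
\Pr_p(H_j\setminus H_{j+1})\le C_0\,m_j^{-\beta/2}.
\]
The $m_j$ grow geometrically, so for $T$ large these bounds add up to less than $\frac14$. Hence $\Pr_p(H_j)\ge\frac12$ for every finite $j\le J$. On $H_j$ the field $\si_{n_j}$ is constant on $B(m_j)$. Since $n_j\le10^6m_j$ for all large $j$, Lemma \ref{L:nobox} rules out $J=\infty$. The claim follows.

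\paragraph*{Step 2: there are long balanced intervals.}
Let $T$ be large. Proposition \ref{P:two}, applied to any pair from $\mathcal P$ and any interval of length $T$, provides an $n_0$ and a $p\in\mathcal P$ which satisfy \eqref{eq:start}. By Step 1 this $p$ is balanced on an interval of length at least $T^{\alpha/4}$. So there are arbitrarily long intervals on which some point of $\mathcal P$ is balanced.

\paragraph*{Step 3: doubling the length.}
Suppose that $q\in\mathcal P$ is balanced on an interval $I$ of large length $T$. There is a set $\mathcal P'\subset\mathcal P\setminus\{q\}$ of $K$ points which all lie on the same side of $q$. Let $q'$ be the one closest to $q$.

Apply Proposition \ref{P:two} to $q$, $q'$ and the first $\lceil T/2\rceil$ times of $I$. The alternative concerning $q$ is impossible, because $b_t(q)>T^{-\beta}\ge2T^{-\alpha}$ on $I$. So one of these times, call it $n_0$, has $\rho^i_{n_0}(q')\le2T^{-\alpha}$, where $i=0$ if $q'>q$ and $i=1$ if $q'<q$. By monotonicity \eqref{eq:start} holds for every $p\in\mathcal P'$. We may therefore run Step 1 for all of them, with the same $T$, $n_0$ and $I_j$.

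Let $j_*$ be the first $j$ with $I_j\not\subset I$. Then $n_{j_*+1}-n_0\ge T/2$, so by \eqref{eq:schedule}
\begin{equation}\label{eq:jstar}
m_{j_*}\ge\frac{T}{4\cdot10^5}.
\end{equation}
Let $j<j_*$. Since $|I_j|\ge T^{\alpha/4}$, on $I_j$ we have $b_t(q)>T^{-\beta}\ge|I_j|^{-\alpha}$. Proposition \ref{P:two}, applied on $I_j$ to $q$ and any $p\in\mathcal P'$, then gives a $t\in I_j$ with $b_t(p)\le|I_j|^{-\alpha}$. So $p$ is not balanced on $I_j$.

Thus the $K$ numbers $J(p)$, $p\in\mathcal P'$, are at least $j_*$. They are finite by Step 1 and distinct by \eqref{eq:exclusive}. So some $p\in\mathcal P'$ has $J=J(p)\ge j_*+K-1$, and by \eqref{eq:K}, \eqref{eq:schedule} and \eqref{eq:jstar} we get $m_J\ge T$. Put $I'=I_J$. We have shown that:
\begin{enumerate}
\item[(a)] $p$ is balanced on $I'$, and $|I'|\ge2|I|$;
\item[(b)] $\max I'\le\max I+10^5|I'|$, by \eqref{eq:schedule};
\item[(c)] there is a time $n\le\max I'$ such that $\si_n$ is constant on $B(\frac12(|I'|-1))$ with $\Pr_p$-probability at least $\frac12$, by \eqref{eq:disc}.
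\end{enumerate}

\paragraph*{Step 4: conclusion.}
Start from a long interval $I^{(0)}$ given by Step 2 and apply Step 3 repeatedly, obtaining intervals $I^{(1)},I^{(2)},\dots$. By (a) and (b),
\[
|I^{(\ell)}|\to\infty\qquad\text{and}\qquad\max I^{(\ell)}\le\max I^{(0)}+2\cdot10^5|I^{(\ell)}| .
\]
As $\mathcal P$ is finite, (c) holds with one and the same $p$ for infinitely many $\ell$. This contradicts Lemma \ref{L:nobox} with $L=10^6$. Hence $p_-=p_+$, and we call the common value $p_c$.

It remains to treat $p=p_c$. Fix $n\ge1$ and a color $i$. The probability that $\si_n$ takes the value $i$ somewhere in $B(n)$ is a polynomial in $p$. If it were less than $\eps_0$ at $p_c$, then by Lemma \ref{L:peierls} we would have $\rho^i_t(p)\to0$ for all $p$ near $p_c$. But on one side of $p_c$ we know that $\rho^i_t(p)\to1$. So this probability is at least $\eps_0$, and $\rho^i_n(p_c)\ge\eps_0(2n+1)^{-2}$.
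\end{proof}

\subsection{Proof of Lemma \ref{L:growth}}\label{S:growth}

Call the event in the lemma $F$. On $F$, let $z$ be a site of color $i$ at time $n+60m$ with $|z|<1001m$. We will show that $z$ is $m$-slow. The reason is that a token started at $z$ has to end outside a disc whose boundary is almost straight and passes very close to $z$.

Fix a strategy with which player $i$ forces the token from $z$ onto color $i$ at time $n$. Let $u$ be the total displacement in any play which follows this strategy. Then $|u|^2\le1800m^2$, and $|z+u|\ge D^i_n\ge1000m$. In particular $|z|\ge900m$ and $|z+u|\ge|z|-m$. With $\nu=-z/|z|$ this gives
\[
|z|^2-2|z|\,\nu\cdot u+|u|^2\ge|z|^2-2m|z|,
\]
and therefore
\[
\nu\cdot u\le m+\frac{|u|^2}{2|z|}\le2m .
\]
In the coordinates $(\xi,\zeta)$, write $\nu=(s\lambda,s'\mu)$ with signs $s,s'$ and $\lambda,\mu\ge0$. Every possible displacement $u=(\xi,\zeta)$ thus satisfies
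\begin{equation}\label{eq:halfplane}
\lambda\, s\xi+\mu\, s'\zeta\le2m .
\end{equation}
The opponent is free to make $s'\zeta=30m$, while $s\xi\ge-30m$ always. So $\mu-\lambda\le\frac1{15}$, and since $\lambda^2+\mu^2=1$ it follows that $\lambda\ge\frac12$. Returning to \eqref{eq:halfplane}, we see that $s'\zeta\ge0$ implies $s\xi\le4m$. Hence $z$ is slow.

The box $B(1001m)$ is covered by $1001^2$ integer translates of $B(m)$. Using Lemma \ref{L:pursuit} with $n+60m$ in place of $n$, we get for $t\in[n+52m,n+54m]$ that
\[
\Pr_p(F)\le1001^2\,\Pr_p\big(S^i(n+60m,m)\big)\le4\cdot1001^2\sqrt{\rho^i_t(p)} .
\]
On the other hand, if $D^i_n\ge1000m$ then no play from $B(1)$ at time $t$ reaches color $i$ at time $n$, so $\si_t\equiv1-i$ on $B(1)$. Hence $\Pr_p(F)\le\rho^{1-i}_t(p)$ as well. The two bounds prove the lemma with $C_0=4\cdot1001^2$.\qed

\section{Auxiliary results}\label{S:aux}

\subsection{Proof of Lemma \ref{L:sharp}}\label{S:sharp}

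Let $A$ be an increasing event which depends on finitely many sites of $\si_0$ and is neither empty nor certain. For $q\in(0,1)$ the influence of a site $w$ is
\[
\mathrm{Inf}_w(A)=\Pr_q(A\mid\si_0(w)=1)-\Pr_q(A\mid\si_0(w)=0)=\frac{\Cov_q(\mathbf 1_A,\si_0(w))}{q(1-q)} .
\]
Talagrand's inequality \cite{Talagrand} implies that, for an absolute constant $c_1>0$,
\begin{equation}\label{eq:Tal}
\frac{d}{dq}\log\frac{\Pr_q(A)}{1-\Pr_q(A)}\ge c_1\log\frac1{\max_w\mathrm{Inf}_w(A)} .
\end{equation}
We bound the influences by comparing an event with its translates, a device also used in percolation, see for example \cite{DKT}. In what follows $C$ depends only on $p$ and $p'$.

Let $A_k=\{\si_n\equiv1\text{ on }B(k)\}$ and $\ell=\lfloor\sqrt r\rfloor$. For integers $k\in[r+\ell,2r-\ell]$ put
\[
\Delta_k(q)=\Pr_q(A_{k-\ell})-\Pr_q(A_{k+\ell})\ge0 .
\]
For $r$ large there are at least $r/2$ such $k$, and by telescoping $\sum_k\Delta_k(q)\le2\ell$. So we may fix a $k$ with $\int_p^{p'}\Delta_k(q)\,dq\le4(p'-p)/\sqrt r$. The set $G$ of $q\in[p,p']$ with $\Delta_k(q)\le8/\sqrt r$ then has measure at least $(p'-p)/2$.

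Let $q\in G$ and $v\in\Z^2\cap B(\ell)$. Both $A_k$ and its translate by $v$ contain $A_{k+\ell}$ and are contained in $A_{k-\ell}$. So their symmetric difference has probability at most $\Delta_k(q)$, and the covariance formula gives
\[
|\mathrm{Inf}_w(A_k)-\mathrm{Inf}_{w-v}(A_k)|\le C/\sqrt r\qquad\text{for all }w .
\]
By Bessel's inequality, $\sum_w\mathrm{Inf}_w(A_k)^2\le1/(q(1-q))$. Hence for each $w$ at least one of the $(2\ell+1)^2$ sites $w-v$ has influence at most $C/\ell$. It follows that $\max_w\mathrm{Inf}_w(A_k)\le C/\sqrt r$.

So for $r$ large the left side of \eqref{eq:Tal}, with $A=A_k$, is at least $\frac{c_1}3\log r$ on $G$. It is nonnegative everywhere. Integrating, with $\gamma=c_1(p'-p)/12$,
\[
\frac{\Pr_{p'}(A_k)}{1-\Pr_{p'}(A_k)}\ge r^{2\gamma}\,\frac{\Pr_{p}(A_k)}{1-\Pr_{p}(A_k)} .
\]
Since $A_{2r}\subset A_k\subset A_r$, the first implication follows. The second is proved in the same way, as $\{\si_n\equiv0\text{ on }B(k)\}$ is an increasing event in $1-\si_0$.\qed

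\subsection{Proof of Lemma \ref{L:peierls}}\label{S:peierls}

This is a block version of Toom's Peierls argument \cite{Toom}, see also \cite{SST,CSS}. We give the details since we need it for a dependent field.

Call a sequence of sites of color $i$, all at the same time, a \emph{chain} if each of its increments $(\xi,\zeta)$ satisfies
\begin{equation}\label{eq:chain}
\zeta=2M(1-h),\qquad|\xi|\le2M(1+h)\qquad\text{for some integer }h\ge0 .
\end{equation}
The \emph{rise} of a chain is the sum of the $\zeta$ over its increments.

Let $w$ have color $i$ at time $t+2M$. Letting the opponent move in one direction throughout, we see from \eqref{eq:force} that at time $t$ there are sites $w^-$ and $w^+$ of color $i$, whose displacements from $w$ have $\zeta=-M$ and $\zeta=M$ respectively, and $|\xi|\le M$. Given a chain $w_0,w_1,\dots$ at time $t+2M$, the sequence $w_0^-,w_0^+,w_1^-,w_1^+,\dots$ is then a chain at time $t$. Indeed, the increment from $w_j^-$ to $w_j^+$ satisfies \eqref{eq:chain} with $h=0$, and the one from $w_j^+$ to $w_{j+1}^-$ satisfies it with the old $h$ increased by one. The rise grows by $2M$.

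Hence, if $z$ has color $i$ at time $n+2MN$, then at time $n$ there is a chain of rise $2MN$ which starts in $z+B(MN)$. Tile the plane by the blocks $2Mv+[0,2M)^2$, $v\in\Z^2$, and call $v$ \emph{bad} if its block contains a site of color $i$ at time $n$. The chain induces a path of bad points with steps in
\[
\{(a,1-h):a,h\in\Z,\ h\ge0,\ |a|\le1+h\},
\]
along which the second coordinate increases by $N$ in total. Erasing loops, we may assume that the path is self-avoiding.

Let us count such paths. There are at most $(N+1)^2$ starting points. If the path has $k$ steps then its values of $h$ add up to $k-N$. So $k\ge N$, and the number of possible sequences of steps is at most
\[
2^k\Big(\sum_{h\ge0}(2h+3)2^{-h}\Big)^k=20^k .
\]
Each point is bad with probability at most $\eps_0$. Since $n\le2M$, the color of $w$ at time $n$ depends only on $\si_0$ in $w+B(M)$. So distinct points in one class of $\Z^2/(2\Z)^2$ are bad independently, and a given self-avoiding path of $k$ steps is bad with probability at most $\eps_0^{k/4}=40^{-k}$. Therefore
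\[
\rho^i_{n+2MN}(p)\le(N+1)^2\sum_{k\ge N}2^{-k}=2(N+1)^2\,2^{-N}.
\]
Finally let $0\le j<2M$. By \eqref{eq:force}, a site $z$ of color $i$ at time $n+2MN+j$ requires one in $z+B(M)$ at time $n+2MN$. So the same bound, multiplied by $(2M+1)^2$, holds at the intermediate times.\qed

\end{document}
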